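\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\hphi}{\widehat{\phi}}
\newcommand{\gep}{\epsilon}
\newcommand{\un}{{\rm unwt}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FD}{\mathcal{F}}
\newcommand{\sym}{{\rm sym}^2}

\begin{document}

\title[The Ratios Conjecture for individual weights]{An Orthogonal Test of the $L$-Functions Ratios Conjecture for Individual Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M26 (primary), 11F11, 11M50 (secondary)}
\keywords{$1$-level density, cusp forms, low lying zeros, Ratios Conjecture}

\begin{abstract}
We study the 1-level density for the Hecke eigenforms of level one and a single weight $k$. It was previously known only for test functions whose Fourier transforms are supported in $(-1,1)$, where the root number has no effect on the main term. We show that for almost all $k$ it agrees with the prediction of the Ratios Conjecture, up to a power saving, for support in $(-3/2,3/2)$. This holds with and without the Petersson weights. The only hypothesis is the Riemann Hypothesis for Dirichlet $L$-functions, a proof of which has recently been announced. Under the same hypothesis we also determine the unweighted 1-level density at every large prime level, for support in $(-5/3,5/3)$.
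\end{abstract}

\maketitle

\section{Introduction}

Katz and Sarnak \cite{KS} conjectured that the zeros near the central point in a family of $L$-functions behave like the eigenvalues near $1$ of a classical compact group. The Ratios Conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ} refines this by also predicting the lower order terms, which depend on the arithmetic of the family (see \cite{CS}). Both predictions can be tested on the 1-level density. The test is stronger when the Fourier transform of the test function is allowed a larger support $(-\sigma,\sigma)$. For orthogonal families $\sigma=1$ is a threshold, since below it the densities of ${\rm SO(even)}$ and ${\rm SO(odd)}$ cannot be told apart.

Building on the work of Iwaniec, Luo and Sarnak \cite{ILS}, Miller \cite{Mil} tested the Ratios Conjecture on cuspidal newforms of weight $k$ and level $N$. For $N\to\infty$ through the primes he found agreement for $\sigma<2$ under the Generalized Riemann Hypothesis (GRH), and Miller and Montague \cite{MM} then separated the two signs. For $N=1$ and $k\to\infty$ he found agreement for $\sigma<1/4$ \cite[Theorem 1.6]{Mil}. Devin, Fiorilli and S\"odergren \cite{DFS1} evaluated this density for $\sigma<1$ with an exponentially small error. To our knowledge, support beyond $(-1,1)$ has been reached at level one only after averaging over all weights of size $K$ \cite{ILS,DFS1}, which enlarges the family from about $K$ forms to about $K^2$.

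In this paper we pass $\sigma=1$ without enlarging the family, at the cost of a small exceptional set of weights. We assume GRH only for Dirichlet $L$-functions, including $\zeta(s)$. A proof of this hypothesis has recently been announced by Alp\"oge and Claude \cite{Alp} (see also \cite{Liu}), and granting it, all our theorems are unconditional. We make no assumption on the zeros of $L(s,f)$ or $L(s,\sym f)$. Such assumptions are what \cite{ILS,Mil} use to remove the Petersson weights.

\subsection{Notation}

Weights $k$ are always even, and $N$ is $1$ or a prime. Let $H_k^\ast(N)$ be the set of normalized newforms of weight $k$ and level $N$, with $L(s,f)=\sum_n\lambda_f(n)n^{-s}$, and let $R=k^2N$. We fix an even Schwartz function $\phi$ such that $\hphi(u)=\int\phi(t)e^{-2\pi itu}dt$ is supported in $(-\sigma,\sigma)$, and put
\[
D(f;\phi)=\sum_{\gamma_f}\phi\Big(\gamma_f\frac{\log R}{2\pi}\Big).
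\]
Here $\frac12+i\gamma_f$ runs over the non-trivial zeros of $L(s,f)$, and $\gamma_f$ need not be real. We also write
\begin{gather*}
G(\phi)=\frac{2}{\log R}\int_{-\infty}^\infty\Big(\log\frac{\sqrt N}{2\pi}+\frac{\Gamma'}{\Gamma}\Big(\frac k2+\frac{2\pi it}{\log R}\Big)\Big)\phi(t)\,dt,\\
\Phi(r)=\phi\Big(\frac{r\log R}{2\pi i}\Big),\qquad X_k(r)=(2\pi)^{2r}\frac{\Gamma(k/2-r)}{\Gamma(k/2+r)}.
\end{gather*}
Implied constants may depend on $\gep$, $\sigma$ and all fixed smooth functions. The number $\gep>0$ is arbitrarily small, and $K$ is large.

\subsection{Weights}

The Petersson weights are $\omega_f=\Gamma(k-1)/((4\pi)^{k-1}(f,f)_N)$, and $\omega_f\ll(kN)^{-1+\gep}$ by \cite{HL}. The weighted and unweighted 1-level densities are
\[
D_{k,N}(\phi)=\sum_{f\in H_k^\ast(N)}\omega_fD(f;\phi),\qquad
D_{k,N}^\un(\phi)=\frac1{|H_k^\ast(N)|}\sum_{f\in H_k^\ast(N)}D(f;\phi).
\]
We omit $N$ from the notation when $N=1$. In that case $\sum_f\omega_f=1+O(2^{-k})$. The two averages are related through
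\[
Z(s,f)=\sum_{m\ge1}\frac{\lambda_f(m^2)}{m^s}=\frac{L(s,\sym f)}{\zeta(2s)}\prod_{p\mid N}(1-p^{-2s})^{-1}.
\]
By \cite[Lemma 2.5 and Corollary 2.14]{ILS}, the product $\omega_fZ(1,f)$ is constant on $H_k^\ast(N)$, and
\begin{equation}\label{eq:weights}
|H_k^\ast(N)|\,\omega_fZ(1,f)=1+O\big((kN)^{-1/3}\big).
\end{equation}

\subsection{Main results}

We begin with the prediction. For $0<\Re r<1/2$ let
\[
A(r)=\prod_p\Big(1+\frac{p^{-2r}}{p-1}\Big),\qquad
A^\un(r)=\zeta(2-2r)\prod_p\Big(1+\frac{p^{-2r}-p^{-1}}{p-1}\Big).
\]
Put
\begin{equation}\label{eq:M}
M_k(\phi)=-\frac{2i^k}{2\pi i}\int_{(1/3)}X_k(r)A(r)\Phi(r)\,dr,
\end{equation}
and define $M_k^\un(\phi)$ in the same way with $A^\un$ in place of $A$.

\begin{thm}\label{thm:prediction}
Up to $O(k^{-1/2+\gep})$, the Ratios Conjecture predicts that $D_k(\phi)$ and $D_k^\un(\phi)$ are equal to
\begin{align*}
P_k(\phi)&=G(\phi)+2\sum_p\frac1p\,\hphi\Big(\frac{2\log p}{\log R}\Big)\frac{\log p}{\log R}+M_k(\phi),\\
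P_k^\un(\phi)&=G(\phi)+U(\phi)+M_k^\un(\phi)
\end{align*}
respectively, where
\[
U(\phi)=2\sum_p\sum_{j\ge1}\frac{p-1}{p^{2j}}\,\hphi\Big(\frac{2j\log p}{\log R}\Big)\frac{\log p}{\log R}.
\]
If $\sigma<1$, then $M_k(\phi)\ll_B k^{-B}$ for every $B$. For every $\sigma$, both $P_k(\phi)$ and $P_k^\un(\phi)$ are equal to
\begin{equation}\label{eq:KS}
\hphi(0)+\frac{\phi(0)}2-i^k\int_1^\infty\hphi(u)\,du+O\Big(\frac1{\log k}\Big).
\end{equation}
\end{thm}

\begin{rek}
The main term in \eqref{eq:KS} is that of ${\rm SO(even)}$ if $4\mid k$, and that of ${\rm SO(odd)}$ otherwise. The term $M_k(\phi)$ is the term $M(\phi)$ of \cite{Mil}, taken with the sign used for $N=1$ in the proof of \cite[Lemma 3.4]{Mil} and with the contour to the right of the pole at $r=0$. It was shown there to be small for $\sigma<1/4$. For $\sigma>1$ it is in general part of the main term.
\end{rek}

Our main result is the first part of the next theorem.

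\begin{thm}\label{thm:weighted}
Assume GRH for Dirichlet $L$-functions. Let $\sigma\ge1$ and $E_k=D_k(\phi)-P_k(\phi)$.
\begin{itemize}
\item (Individual weights) We have
\begin{equation}\label{eq:main}
\sum_{K<k\le2K}|E_k|^2\ll K^{2\sigma-2+\gep}.
\end{equation}
Hence $D_k(\phi)=P_k(\phi)+O(k^{\sigma-3/2+\gep})$ for all but $O(K^{1-\gep})$ weights $k\in(K,2K]$. This is a power saving for $\sigma<3/2$.
\item (Short averages) Fix $0\le\theta<1$ and a smooth function $h$ supported in $(-1,1)$, and let $H=K^\theta$. Then
\[
\frac1K\sum_{K<k\le2K}\Big|\frac1H\sum_{j\in\mathbb Z}h\Big(\frac jH\Big)E_{k+4j}\Big|^2\ll_\theta K^{2\sigma-3-\theta+\gep}.
\]
This is a power saving for $\sigma<(3+\theta)/2$.
\end{itemize}
\end{thm}

\begin{rek}
By \eqref{eq:main}, only $O(K^{2\sigma-2+2\delta+\gep})$ weights in $(K,2K]$ have $|E_k|>K^{-\delta}$. Averaging over an \emph{arbitrary} set of $K^\eta$ such weights therefore gives agreement for $\sigma<1+\eta/2$. As $\sigma$ decreases to $1$, the exponent $\sigma-3/2$ approaches the conjectured value $-1/2$. As $\theta$ increases to $1$, the range in the second part approaches the range $\sigma<2$ known for the full average \cite{ILS,DFS1}.
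\end{rek}

\begin{thm}\label{thm:unweighted}
Assume GRH for Dirichlet $L$-functions.
\begin{itemize}
\item (Individual weights) If $\sigma<3/2$, there is $\delta>0$ such that
\[
D_k^\un(\phi)=P_k^\un(\phi)+O(k^{-\delta})
\]
for all but $O(K^{1-\delta})$ weights $k\in(K,2K]$.
\item (Prime level) If $\sigma\le5/3$, there is $\delta>0$ such that, for fixed $k$ and all large primes $N$,
\[
D_{k,N}^\un(\phi)=G(\phi)+U(\phi)+O_k(N^{-\delta}).
\]
\end{itemize}
\end{thm}

\begin{rek}
The second formula is that of \cite[Theorem 1.8]{Mil}, where it is proved for $\sigma<2$ using GRH for $L$-functions of higher degree as well. For the \emph{weighted} density at prime level, GRH for Dirichlet $L$-functions already suffices for $\sigma<2$. See \cite{DFS2,CDFMS}, which also obtain most of that range with no hypothesis.
\end{rek}

\begin{rek}
One would like the range $\sigma<2$ for almost all individual weights, and some $\sigma>1$ for every weight. We prove neither. Our argument adds the contributions of the Dirichlet characters in absolute value, and passing $3/2$ by this method would require cancellation among them.
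\end{rek}

The proof of \eqref{eq:main} rests on two facts. After the Petersson formula, $E_k$ is essentially the integral of $J_{k-1}$ against a measure independent of $k$, and GRH bounds the Mellin transform of this measure as in \cite[\S6]{ILS}. Secondly, the functions $J_{k-1}$ are orthogonal, so few of them can correlate with one measure.

Section \ref{sec:ratios} derives the prediction and proves Theorem \ref{thm:prediction}. Theorem \ref{thm:weighted} is proved in \S\ref{sec:weighted} and Theorem \ref{thm:unweighted} in \S\ref{sec:unweighted}. The appendices contain the standard formulas and estimates that we use.

\section{Ratios Conjecture}\label{sec:ratios}

\subsection{The recipe}

At level one every form has root number $i^k$. The second half of the approximate functional equation is therefore averaged exactly like the first, with $-\alpha$ in place of $\alpha$. The recipe of \cite{CFZ} thus predicts that the average of $L(\frac12+\alpha,f)/L(\frac12+\gamma,f)$ is
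\[
\mathcal R(\alpha,\gamma)=\mathcal B(\alpha,\gamma)+i^kX_k(\alpha)\mathcal B(-\alpha,\gamma).
\]
The diagonal term $\mathcal B$ is computed in \cite[Lemma 2.6 and \S5.3]{Mil}. For the weighted and unweighted averages it is, respectively,
\[
\prod_p\Big(1-\frac1{p^{1+\alpha+\gamma}}+\frac1{p^{1+2\gamma}}\Big)
\quad\text{and}\quad
\zeta(2+2\alpha)\prod_p\Big(1-\frac{1+p^{-1}}{p^{1+\alpha+\gamma}}+\frac1{p^{1+2\gamma}}\Big).
\]
Each product is continued by extracting the factor $1/\zeta(1+\alpha+\gamma)$. At $\alpha=\gamma=r$ the function $\zeta(1-\alpha+\gamma)\mathcal B(-\alpha,\gamma)$ equals $A(r)$ or $A^\un(r)$. Hence $\mathcal R'(r)=\partial_\alpha\mathcal R(r,r)$ is
\begin{equation}\label{eq:Rprime}
\sum_p\frac{\log p}{p^{1+2r}}-i^kX_k(r)A(r)
\quad\text{or}\quad
\sum_p\frac{(p-1)\log p}{p^{2+2r}-1}-i^kX_k(r)A^\un(r).
\end{equation}

\subsection{Proof of Theorem \ref{thm:prediction}}

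By the argument principle and the functional equation, as in \cite[\S3.1]{Mil}, the predicted density is $G(\phi)+\frac2{2\pi i}\int_{(b)}\mathcal R'(r)\Phi(r)\,dr$ for small $b>0$. Inserting \eqref{eq:Rprime} and using \eqref{eq:Phi} gives $P_k(\phi)$ and $P_k^\un(\phi)$.

Stirling's formula gives $X_k(r)\ll_b R^{-\Re r}$ for $0\le\Re r\le b$ and $k$ large. The product $A(r)$ is holomorphic and bounded for $\Re r\ge1/3$. Moving the contour in \eqref{eq:M} to $\Re r=b$ gives $M_k(\phi)\ll_bR^{(\sigma-1)b}$, which proves the claim for $\sigma<1$.

For general $\sigma$, move the contour to $\Re r=1/\log R$. Both $A(r)$ and $A^\un(r)$ are $\zeta(1+2r)$ times a function that is holomorphic and bounded for $|\Re r|\le1/8$ and equals $1$ at $r=0$. Also $X_k(r)=R^{-r}(1+O(|r|))$ for $|r|\le1$. By \eqref{eq:Phi}, both $M_k(\phi)$ and $M_k^\un(\phi)$ are therefore
\[
-\frac{i^k}{2\pi i}\int_{(1/\log R)}R^{-r}\Phi(r)\frac{dr}r+O\Big(\frac1{\log R}\Big)
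=-i^k\int_1^\infty\hphi(u)\,du+O\Big(\frac1{\log R}\Big).
\]
Up to the same error, $G(\phi)=\hphi(0)$ by Stirling's formula, and each of the two prime sums is $\phi(0)/2$ by Mertens' estimate. This proves \eqref{eq:KS}.\qed

\section{Weighted 1-level density from Number Theory}\label{sec:weighted}

To remove the weights later we need the twisted density
\[
D_{k,N}(\phi;m)=\sum_{f\in H_k^\ast(N)}\omega_f\lambda_f(m^2)D(f;\phi).
\]
Its diagonal term will be
\[
P^0(\phi;m)=\delta(m,1)G(\phi)+2\sum_p\sum_{\nu\ge1}\frac{\delta(m^2,p^{\nu-2})-\delta(m^2,p^\nu)}{p^{\nu/2}}\,\hphi\Big(\frac{\nu\log p}{\log R}\Big)\frac{\log p}{\log R},
\]
where $\delta(\cdot,\cdot)$ is the Kronecker symbol. For $N=1$ put $P_k(\phi;m)=P^0(\phi;m)+M_k(\phi;m)$, where
\begin{gather*}
M_k(\phi;m)=-\frac{2i^k}{2\pi i}\int_{(1/3)}X_k(r)\,m^{2r-1}A_m(r)\Phi(r)\,dr,\\
A_m(r)=\prod_{p\nmid m}\Big(1+\frac{p^{-2r}}{p-1}\Big)\prod_{p\mid m}(1-p^{-2r}).
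\end{gather*}
Then $P_k(\phi;1)=P_k(\phi)$. Let $E_k(m)=D_k(\phi;m)-P_k(\phi;m)$.

\begin{prop}\label{prop:twisted}
Assume GRH for Dirichlet $L$-functions. Let $\sigma\ge1$ and $m\le K^{1/2}$, and let $h$ and $H$ be as in Theorem \ref{thm:weighted}. Then
\[
\sum_{K<k\le2K}\Big|\frac1H\sum_jh\Big(\frac jH\Big)E_{k+4j}(m)\Big|^2\ll\frac{m^2K^{2\sigma-2+\gep}}H.
\]
\end{prop}

The case $m=1$ is the second part of Theorem \ref{thm:weighted}. Taking also $H=1$ and $h(0)=1$ gives \eqref{eq:main}. In the rest of this section $N=1$, $m\le K^{1/2}$, and the weights of our forms lie in $[K/2,3K]$.

\subsection{Extracting the main term}

The explicit formula \cite[\S4]{ILS} reads
\begin{equation}\label{eq:explicit}
D(f;\phi)=G(\phi)-\frac2{\log R}\sum_{n\ge1}\frac{\Lambda_f(n)}{\sqrt n}\,\hphi\Big(\frac{\log n}{\log R}\Big),
\end{equation}
where $\sum_n\Lambda_f(n)n^{-s}=-L'(s,f)/L(s,f)$. For $p\nmid N$ we have
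\[
\Lambda_f(p^\nu)=\big(\lambda_f(p^\nu)-\lambda_f(p^{\nu-2})\big)\log p,\qquad \lambda_f(p^{-1})=0.
\]

The mean of the Kloosterman sum $S(m^2,n;c)$ over reduced residues $n$ is
\[
a_c=\frac{\mu(c)S(m^2,0;c)}{\varphi(c)}.
\]
This is multiplicative in $c$ and supported on squarefree integers, with $a_p=1/(p-1)$ for $p\nmid m$ and $a_p=-1$ for $p\mid m$. Thus $\sum_ca_cc^{-2r}=A_m(r)$. Define a signed measure $\nu_c$ on $(0,\infty)$ by
\begin{equation}\label{eq:nu}
\int F\,d\nu_c=\sum_n\Lambda(n)S(m^2,n;c)F(n)-a_c\int_0^\infty F(y)\,dy.
\end{equation}

\begin{lem}\label{lem:mainterm}
We have
\[
E_k(m)=-\frac{4\pi i^k}{\log R}\sum_{c\ge1}\frac1c\int\hphi\Big(\frac{\log y}{\log R}\Big)J_{k-1}\Big(\frac{4\pi m\sqrt y}c\Big)\frac{d\nu_c(y)}{\sqrt y}+O(mK^{-1+\gep}).
\]
\end{lem}

\begin{proof}
Multiply \eqref{eq:explicit} by $\omega_f\lambda_f(m^2)$, sum over $f$, and apply \eqref{eq:Petersson}. The diagonal terms give $P^0(\phi;m)$.

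By \eqref{eq:Weil} and \eqref{eq:small}, the off-diagonal part of $\Delta_{k,1}(m^2,n)$ is $O(2^{-k}K^{O(1)})$ when $4\pi m\sqrt n\le k/3$. By Deligne's bound it is always $O((mn)^\gep)$. So the off-diagonal terms arising from $G(\phi)$ and from $\lambda_f(p^{\nu-2})$ contribute
\[
\ll K^{-1}+K^\gep\sum_{\substack{\nu\ge3,\ p^\nu\le R^\sigma\\ p^{\nu/2-1}>k/(12\pi m)}}\frac1{p\cdot p^{\nu/2-1}}\ll mK^{-1+\gep}.
\]

The off-diagonal terms arising from $\lambda_f(p^\nu)$ give the expression in the lemma, with $\nu_c$ replaced by its discrete part. It remains to check that the measure $a_c\,dy$ gives $M_k(\phi;m)$. By \eqref{eq:Mellin}, for $\Re r=1/3$,
\[
\int_0^\infty J_{k-1}\Big(\frac{4\pi m\sqrt y}c\Big)y^{-1/2-r}\,dy=\frac1{2\pi}\Big(\frac cm\Big)^{1-2r}X_k(r).
\]
Insert \eqref{eq:Phi} with $b=1/3$. All sums and integrals converge absolutely, and the result is
\[
-\frac{2i^k}{2\pi i}\int_{(1/3)}X_k(r)\,m^{2r-1}\sum_c\frac{a_c}{c^{2r}}\,\Phi(r)\,dr=M_k(\phi;m).\qedhere
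\]
\end{proof}

\subsection{Bessel functions of varying order}

Fix a smooth function $w$ supported in $[1/2,2]$, with $0\le w\le1$ and $\sum_{j\in\mathbb Z}w(x/2^j)=1$ for $x>0$. For $K/12\le Z\le K^{O(1)}$ put
\[
\widetilde J_k(t)=\int_0^\infty J_{k-1}(x)\,w\Big(\frac xZ\Big)x^{-it}\,\frac{dx}x.
\]

\begin{lem}\label{lem:Bessel}
For every $T>0$ and $F\in L^2([-T,T])$,
\[
\sum_{k\ge2}(k-1)\Big|\int_{-T}^T\widetilde J_k(t)F(t)\,dt\Big|^2\le\pi\int_{-T}^T|F(t)|^2\,dt.
\]
\end{lem}

\begin{proof}
Let $F^\vee(x)=\int_{-T}^TF(t)x^{-it}dt$. The integral on the left is
\[
\int_0^\infty J_{k-1}(x)\,w(x/Z)F^\vee(x)\,\frac{dx}x.
\]
By \eqref{eq:orth}, the functions $\sqrt{2(k-1)}\,J_{k-1}$ with $k$ even are orthonormal in $L^2(dx/x)$. The lemma follows from Bessel's inequality and the identity $\int|F^\vee|^2dx/x=2\pi\int|F|^2dt$.
\end{proof}

The next lemma determines how large $T$ must be.

\begin{lem}\label{lem:T}
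Let $g$ lie in a bounded subset of $C_c^\infty((-1,1))$, let $H=K^\theta$ with $0\le\theta<1$, and let $K<k\le2K$. Put
\[
T=\begin{cases}ZK^\gep/H&\text{if }Z\le HK^{1-\gep},\\ ZK^\gep&\text{otherwise.}\end{cases}
\]
Then for $|t|\ge T$ and every $B$,
\[
\frac1H\sum_jg\Big(\frac jH\Big)\widetilde J_{k+4j}(t)\ll_{B,\theta}K^{-B}t^{-2}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:integral}, all derivatives of $J_n$ are bounded by $1$. Integration by parts gives $\widetilde J_{k+4j}(t)\ll_\ell(Z/|t|)^\ell$ for every $\ell$, which proves the lemma for $|t|\ge ZK^\gep$. (Nothing more is needed when $H=1$.)

It remains to obtain the bound $O(K^{-B})$ when $Z\le HK^{1-\gep}$ and $|t|\ge ZK^\gep/H$. Poisson summation gives
\[
\frac1H\sum_jg\Big(\frac jH\Big)e^{-4ij\vartheta}=\sum_{\ell\in\mathbb Z}\widehat g\Big(H\Big(\frac{2\vartheta}\pi-\ell\Big)\Big).
\]
Inserting this in \eqref{eq:integral} and unfolding, we find
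\[
\frac1H\sum_jg\Big(\frac jH\Big)J_{k-1+4j}(x)=\sum_{\ell=0}^3\frac{i^{-(k-1)\ell}}{2\pi}\int_{-\infty}^\infty\widehat g\Big(\frac{2H\vartheta}\pi\Big)e^{ix\sin(\vartheta+\pi\ell/2)-i(k-1)\vartheta}\,d\vartheta.
\]
Up to a negligible error we may restrict smoothly to $|\vartheta|\le K^{\gep/2}/H$. Let $Z/2\le x\le2Z$.

Suppose $\ell$ is odd, and write $\vartheta=\xi/H$. Since $|x\sin\vartheta|\le2K^{1-\gep/2}$, the first derivative of the phase in $\xi$ has size $K/H$. The higher derivatives are $O(Z/H^2)=O(K/H)$. Each integration by parts in $\xi$ saves a factor $K^{1-\theta}$, so these terms are negligible.

Suppose $\ell$ is even. Then $|x\sin\vartheta|\le2|t|K^{-\gep/2}$ and $|t|\gg K^\gep$. Integration by parts in $x$ shows that $\int w(x/Z)e^{\pm ix\sin\vartheta}x^{-it}\,dx/x$ is negligible.
\end{proof}

\subsection{Proof of Proposition \ref{prop:twisted}}

In the integral of Lemma \ref{lem:mainterm} write $x=4\pi m\sqrt y/c$. Insert the partitions of unity $w(y/X)$ and $w(x/Z)$, where $X$ and $Z$ run over powers of $2$.

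If $Z<K/12$ then $x\le k/3$. By \eqref{eq:Weil} and \eqref{eq:small}, all such terms together contribute $O(2^{-K/2}K^{O(1)})$. The remaining terms vanish unless
\[
1\le X\le2(3K)^{2\sigma}\qquad\text{and}\qquad c\le C:=\frac{8\pi m\sqrt{2X}}Z.
\]
This leaves $O(\log^2K)$ pairs $(X,Z)$, and they do not depend on $k$. Now apply \eqref{eq:Phi} with $b=0$ and $R=k^2$. We obtain
\begin{equation}\label{eq:decomp}
E_k(m)=-2i^k\sum_{X,Z}\int_{-\infty}^\infty\phi\Big(\frac{\tau\log k}\pi\Big)I_k(\tau)\,d\tau+O(mK^{-1+\gep}),
\end{equation}
where
\[
I_k(\tau)=\sum_{c\le C}\frac1c\int J_{k-1}(x)\,w\Big(\frac xZ\Big)w\Big(\frac yX\Big)y^{-1/2-i\tau}\,d\nu_c(y).
\]
The error term in \eqref{eq:decomp} contributes $O(m^2K^{-1+\gep})$ to the sum in the proposition. This is acceptable, as $\sigma\ge1$ and $H\le K$.

Fix $X$, $Z$ and $\tau$. Mellin inversion gives
\[
I_k(\tau)=\frac1{2\pi}\int_{-\infty}^\infty\widetilde J_k(t)F(t)\,dt,\qquad
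F(t)=\sum_{c\le C}\frac1c\Big(\frac{4\pi m}c\Big)^{it}\int w\Big(\frac yX\Big)y^{-1/2-i\tau+it/2}\,d\nu_c(y).
\]
The function $F$ is independent of $k$, and Lemma \ref{lem:GRH} gives
\begin{equation}\label{eq:F}
F(t)\ll C\log\big(K(2+|t|+|\tau|)\big).
\end{equation}

Since $i^{k+4j}=i^k$, the average of \eqref{eq:decomp} over $j$ involves the quantity
\[
\frac1{1+\tau^2}\cdot\frac1H\sum_jg\Big(\frac jH\Big)I_{k+4j}(\tau),\qquad
g(u)=(1+\tau^2)\,h(u)\,\phi\Big(\frac{\tau\log(k+4Hu)}\pi\Big).
\]
Because $\phi$ is a Schwartz function, $g$ stays in a bounded subset of $C_c^\infty((-1,1))$ as $k$ and $\tau$ vary. By Lemma \ref{lem:T} and \eqref{eq:F}, we may restrict the $t$-integrals in this average to $|t|\le T$, at a cost of $O(K^{-B}\log(2+|\tau|))$. Cauchy's inequality in $j$ and Lemma \ref{lem:Bessel} then give
\[
\sum_{K<k\le2K}\Big|\frac1H\sum_jg\Big(\frac jH\Big)\int_{-T}^T\widetilde J_{k+4j}F\,dt\Big|^2
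\ll\sum_{k\ge K/2}\Big|\int_{-T}^T\widetilde J_kF\,dt\Big|^2
\ll\frac1K\int_{-T}^T|F|^2\,dt.
\]
In both cases of Lemma \ref{lem:T} we have $T/Z^2\ll K^{2\gep}/(HK)$. By \eqref{eq:F}, the right side is
\[
\ll\frac{m^2X}K\cdot\frac T{Z^2}\,\log^2\big(K(2+|\tau|)\big)\ll\frac{m^2K^{2\sigma-2+3\gep}}H\,\log^2(2+|\tau|).
\]
Minkowski's inequality, applied to the integral over $\tau$ and the sum over $(X,Z)$, completes the proof.\qed

\section{Calculating the unweighted 1-level density}\label{sec:unweighted}

Following Kowalski and Michel \cite{KM}, we remove the weights by replacing $Z(1,f)$ with a short Dirichlet polynomial. The resulting error is multiplied by $D(f;\phi)$, which need not be small without GRH for $L(s,f)$. We therefore first bound $D(f;\phi)$ on average.

We treat the two parts of Theorem \ref{thm:unweighted} together.
\begin{itemize}
\item In the first case, let $\FD$ be the union of the sets $H_k^\ast(1)$ with $K<k\le2K$. Put $Q=K^2$ and $\EE\,u_f=K^{-1}\sum_{f\in\FD}\omega_fu_f$.
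\item In the second case, let $\FD=H_k^\ast(N)$, $Q=N$ and $\EE\,u_f=\sum_{f\in\FD}\omega_fu_f$. Constants may depend on $k$.
\end{itemize}
In both cases $R\asymp Q$, the total mass is $O(1)$, and each form has mass $O(Q^{-1+\gep})$.

\subsection{The average size of $D(f;\phi)$}

The following argument uses Heath-Brown's identity \cite{HB}. It is the analogue for cusp forms of the treatment of Dirichlet $L$-functions in \cite{CDFMS}.

\begin{lem}\label{lem:L1}
If $\sigma\le5/3$, then $\EE|D(f;\phi)|\ll Q^\gep$.
\end{lem}

\begin{proof}
By a \emph{polynomial of length $M$} we mean a sum $\sum_{n\ll M}b_n\lambda_f(n)$ with $b_n\ll Q^\gep n^{-1/2}$ independent of $f$. All lengths below are $Q^{O(1)}$. By the Hecke relation
\[
\lambda_f(a)\lambda_f(b)=\sum_{d\mid(a,b),\ (d,N)=1}\lambda_f(ab/d^2),
\]
a product of polynomials of lengths $M_1$ and $M_2$ is a polynomial of length $M_1M_2$. By \eqref{eq:sieve}, a polynomial of length $O(Q)$ has second moment $O(Q^\gep)$. Hence one of length $O(Q^{1/2})$ has fourth moment $O(Q^\gep)$. In the same way, \eqref{eq:sieve} and the approximate functional equation \cite[Theorem 5.3]{IK} give the standard bound
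\begin{equation}\label{eq:fourth}
\EE|L(\tfrac12+it,f)|^4\ll Q^\gep(1+|t|)^{O(1)}.
\end{equation}

Split the sum in \eqref{eq:explicit} using $w(n/X)$, where $X\ll Q^{5/3}$. Write $1/L(s,f)=\sum_n\mu_f(n)n^{-s}$, and let $\mathcal M(s)$ be the part of this series with $n\le(2X)^{1/4}$. The coefficients of $(1-L\mathcal M)^4$ vanish for $n\le2X$, and
\[
-\frac{L'}L=-L'\mathcal M\sum_{j=0}^3(1-L\mathcal M)^j-\frac{L'}L(1-L\mathcal M)^4.
\]
So for $n\le2X$, $\Lambda_f(n)$ is a linear combination of the coefficients of $L'L^{j-1}\mathcal M^j$, $1\le j\le4$.

Split each variable in these convolutions using $w$, and separate the variables in $w(n/X)\hphi(\log n/\log R)$ by Mellin inversion. The resulting transform is $O_B((1+|t|)^{-B})$, uniformly on $\FD$. It therefore suffices to show that
\[
\EE|F_1\cdots F_\ell|\ll Q^\gep(1+|t|)^{O(1)}.
\]
Here $2\le\ell\le8$, and each $F_i$ has one of the forms
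\[
\sum_n\frac{\lambda_f(n)(\log n)^e}{n^{1/2+it}}\,w\Big(\frac n{N_i}\Big)\quad(e=0,1),\qquad
\sum_{n\le(2X)^{1/4}}\frac{\mu_f(n)}{n^{1/2+it}}\,w\Big(\frac n{N_i}\Big),
\]
with $N_1\ge\dots\ge N_\ell\ge1$ and $\Pi:=N_1\cdots N_\ell\asymp X$.

The function $\mu_f$ is supported on the integers $ab^2$ with $ab$ squarefree and $(b,N)=1$, where it equals $\mu(a)\lambda_f(a)$. Thus each $F_i$ is a polynomial of length $N_i$. Each $F_i$ also has fourth moment $\ll Q^\gep(1+|t|)^{O(1)}$. For the first form this follows from \eqref{eq:fourth} by Mellin inversion, and for the second it holds because $X^{1/4}\ll Q^{1/2}$.

If $N_1N_2\ge\Pi^{2/5}$, then $F_3\cdots F_\ell$ has length at most $\Pi^{3/5}\ll Q$, and we apply H\"older's inequality with exponents $4,4,2$. Otherwise $N_i<\Pi^{1/5}$ for $i\ge2$, so some product $N_1\cdots N_i$ lies in $[\Pi^{2/5},\Pi^{3/5}]$. Then $F_1\cdots F_i$ and $F_{i+1}\cdots F_\ell$ both have length $O(Q)$, and we apply Cauchy's inequality.
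\end{proof}

\subsection{Removing the weights}

Fix a smooth function $V$ on $[0,\infty)$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Put
\[
Z_Y(f)=\sum_m\frac{\lambda_f(m^2)}mV\Big(\frac mY\Big).
\]

\begin{lem}\label{lem:remove}
There is an absolute constant $0<\kappa<1/12$ such that, for $\sigma\le5/3$ and $1\le Y\le Q$,
\[
\EE\,|Z(1,f)-Z_Y(f)|\,|D(f;\phi)|\ll Q^\gep Y^{-\kappa}.
\]
\end{lem}

\begin{proof}
The forms in $\FD$ have squarefree level and trivial character, so none is a non-trivial quadratic twist of itself or of another. Their symmetric squares are therefore distinct cuspidal representations of ${\rm GL}_3$, by \cite{GJ} and Ramakrishnan's appendix to \cite{DK}. Their analytic conductors are $O(Q^2)$.

By \eqref{eq:density} we may choose $\kappa$ so small that, for all but $O(Q^{1/12})$ forms $f\in\FD$, the function $L(s,\sym f)$ has no zero with $\Re s\ge1-2\kappa$ and $|\Im s|\le Q$. For such $f$, Littlewood's argument \cite[\S14.2]{Ti} gives $Z(s,f)\ll Q^\gep$ for $\Re s\ge1-\kappa$ and $|\Im s|\le Q/2$. We have
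\[
Z_Y(f)=\frac1{2\pi i}\int_{(1)}Z(1+s,f)\widetilde V(s)Y^s\,ds,
\]
where the Mellin transform $\widetilde V$ decays rapidly and has a single pole, at $s=0$, with residue $1$. Move the contour to $\Re s=-\kappa$, using the convexity bound for $|\Im s|>Q/2$. This gives $Z_Y(f)=Z(1,f)+O(Q^\gep Y^{-\kappa})$. By Lemma \ref{lem:L1} these forms contribute $O(Q^\gep Y^{-\kappa})$.

For the exceptional forms, Deligne's bound gives $Z(1,f),Z_Y(f)\ll Q^\gep$, and with \eqref{eq:explicit} it gives $D(f;\phi)\ll Q^{5/6}$. They contribute $O(Q^{1/12-1+5/6+\gep})=O(Q^{-1/12+\gep})$, which is acceptable.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unweighted}}

We may assume $\sigma\ge1$. By definition,
\begin{equation}\label{eq:ZY}
\sum_{f\in H_k^\ast(N)}\omega_fZ_Y(f)D(f;\phi)=\sum_m\frac{V(m/Y)}m\,D_{k,N}(\phi;m).
\end{equation}
We first sum the main terms over $m$. For $m>1$, the term $P^0(\phi;m)$ vanishes unless $m$ is a prime power, and it is $O(m^{-1})$. Collecting the terms with $\nu=2j$ gives
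\[
\sum_m\frac{P^0(\phi;m)}m=G(\phi)+U(\phi).
\]
For $N=1$, moving the contour to $\Re r=1/\log R$ gives $M_k(\phi;m)\ll m^{-1+\gep}$. For $0<\Re r<1/2$ the series $\sum_mm^{2r-2}A_m(r)$ has the Euler factor
\[
1+\frac{p^{-2r}}{p-1}+(1-p^{-2r})\frac{p^{2r-2}}{1-p^{2r-2}}
=\frac1{1-p^{2r-2}}\Big(1+\frac{p^{-2r}-p^{-1}}{p-1}\Big),
\]
so it equals $A^\un(r)$. Hence $\sum_mP_k(\phi;m)/m=P_k^\un(\phi)$. Inserting $V(m/Y)$ changes either of these sums of main terms by $O(Y^{-1+\gep})$.

\emph{Individual weights.} Let $\sigma<3/2$ and $Y\le K^{1/4}$. Proposition \ref{prop:twisted} with $H=1$ and Cauchy's inequality give $K^{-1}\sum_k|E_k(m)|\ll mK^{\sigma-3/2+\gep}$. Combining this with \eqref{eq:weights}, \eqref{eq:ZY} and Lemma \ref{lem:remove}, we obtain
\[
\frac1K\sum_{K<k\le2K}\big|D_k^\un(\phi)-P_k^\un(\phi)\big|\ll K^\gep\big(Y^{-\kappa}+YK^{\sigma-3/2}\big).
\]
Take $Y=K^{(3/2-\sigma)/2}$ and apply Markov's inequality.

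\emph{Prime level.} Let $\sigma\le5/3$, $Y=N^{1/20}$ and $m\le2Y$. We claim that
\begin{equation}\label{eq:level}
D_{k,N}(\phi;m)=P^0(\phi;m)+O(m^2N^{-1/6+\gep}).
\end{equation}
Since $\Lambda_f(N^\nu)\ll N^{-\nu/2}\log N$, the powers of $N$ in \eqref{eq:explicit} contribute $O(N^{-1+\gep})$. To the other terms we apply \eqref{eq:Petersson}, whose error term contributes $O(N^{\sigma/2-1+\gep})$.

By \eqref{eq:Weil} and the bound $J_{k-1}(x)\ll x$, the sum over $c$ in the formula for $\Delta_{k,N}(m^2,n)$ is $O(m^2\sqrt n\,N^{-3/2+\gep})$. This disposes of the off-diagonal terms arising from $G(\phi)$ and $\lambda_f(p^{\nu-2})$, and allows us to restore the prime $p=N$. We are left with the sums
\[
\sum_{c\equiv0\bmod N}\frac1c\sum_n\frac{\Lambda(n)}{\sqrt n}S(m^2,n;c)\,J_{k-1}\Big(\frac{4\pi m\sqrt n}c\Big)\hphi\Big(\frac{\log n}{\log R}\Big)w\Big(\frac nX\Big),
\]
where $X\ll N^{5/3}$ is a power of $2$. By \eqref{eq:Weil}, the terms with $c>N^{10}$ contribute $O(N^{-1})$.

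Since $m\sqrt X\ll c$, the product of the last three factors is $(m\sqrt X/c)\,w_1(n/X)$, where $w_1$ is supported in $[1/2,2]$ and $w_1''\ll1$. By Lemma \ref{lem:GRH} and the bound $|a_c|\sqrt X\ll c$, the inner sum is $O(m\sqrt X\log c)$. The sum over $c\le N^{10}$ is thus $O(m\sqrt X\,N^{-1+\gep})$, which proves \eqref{eq:level}.

By \eqref{eq:weights}, \eqref{eq:ZY}, \eqref{eq:level} and Lemma \ref{lem:remove},
\[
D_{k,N}^\un(\phi)=G(\phi)+U(\phi)+O\big(N^\gep(Y^{-\kappa}+Y^2N^{-1/6})\big).
\]
This completes the proof.\qed

\appendix

\section{Petersson Formula}

Let $\Delta_{k,N}(a,b)=\sum_{f\in H_k^\ast(N)}\omega_f\lambda_f(a)\lambda_f(b)$. For $N=1$, the Petersson formula \cite[Proposition 2.1]{ILS} is
\begin{equation}\label{eq:Petersson}
\Delta_{k,N}(a,b)=\delta(a,b)+2\pi i^k\sum_{c\equiv0\bmod N}\frac{S(a,b;c)}cJ_{k-1}\Big(\frac{4\pi\sqrt{ab}}c\Big).
\end{equation}
For $N$ prime and $(ab,N)=1$ it holds with an error $O_k((ab)^\gep/N)$, which accounts for the oldforms \cite[Lemma 2.3]{DFS2}. Weil's bound is
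\begin{equation}\label{eq:Weil}
S(a,b;c)\ll(a,b,c)^{1/2}c^{1/2+\gep}.
\end{equation}
The large sieve of Deshouillers and Iwaniec \cite[Theorem 2]{DI} gives
\[
\sum_{k\le K}(k-1)\sum_{f\in H_k^\ast(N)}\omega_f\Big|\sum_{n\le M}b_n\lambda_f(n)\Big|^2\ll M^\gep\Big(K^2+\frac MN\Big)\sum_n|b_n|^2.
\]
In the notation of \S\ref{sec:unweighted}, it follows that
\begin{equation}\label{eq:sieve}
\EE\Big|\sum_{n\le M}b_n\lambda_f(n)\Big|^2\ll M^\gep\Big(1+\frac MQ\Big)\sum_n|b_n|^2.
\end{equation}

\section{Useful estimates}

Fourier inversion and integration by parts give, for all real $b$ and all $B>0$,
\begin{equation}\label{eq:Phi}
\hphi\Big(\frac{\log y}{\log R}\Big)=\frac{\log R}{2\pi i}\int_{(b)}\Phi(r)y^{-r}\,dr,\qquad
\Phi(r)\ll_B\frac{R^{\sigma|\Re r|}}{(1+|r|\log R)^B}.
\end{equation}

We use four classical facts about Bessel functions \cite[\S\S2.2, 3.31, 13.24, 13.41]{Wa}. Here $n$ is an integer and $k,k'\ge2$ are even.
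\begin{gather}
J_n(x)=\frac1{2\pi}\int_{-\pi}^\pi e^{ix\sin\vartheta-in\vartheta}\,d\vartheta,\label{eq:integral}\\
|J_{k-1}(x)|\le\frac{(x/2)^{k-1}}{(k-1)!}\ll2^{-k}x\qquad(0\le x\le k/3),\label{eq:small}\\
\int_0^\infty J_{k-1}(x)x^{-2r}\,dx=2^{-2r}\frac{\Gamma(k/2-r)}{\Gamma(k/2+r)}\qquad(\tfrac14<\Re r<\tfrac k2),\label{eq:Mellin}\\
\int_0^\infty J_{k-1}(x)J_{k'-1}(x)\,\frac{dx}x=\frac{\delta(k,k')}{2(k-1)}.\label{eq:orth}
\end{gather}

Let $N_\pi(\beta,T)$ count the zeros of $L(s,\pi)$ with $\Re s\ge\beta$ and $|\Im s|\le T$. By the zero density theorem of Thorner and Zaman \cite{TZ}, there is an absolute constant $C_0$ such that
\begin{equation}\label{eq:density}
\sum_\pi N_\pi(\beta,T)\ll(\mathcal QT)^{C_0(1-\beta)}\qquad(\mathcal Q,T\ge1,\ \tfrac12\le\beta\le1).
\end{equation}
The sum is over the cuspidal automorphic representations of ${\rm GL}_3$ over $\mathbb Q$ with trivial central character and analytic conductor at most $\mathcal Q$.

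The last lemma is a smooth form of \cite[Lemma 6.1]{ILS}, uniform in a twist by $n^{-it}$. It is the only place where GRH enters.

\begin{lem}\label{lem:GRH}
Assume GRH for Dirichlet $L$-functions. Let $m,c\ge1$, $X\ge1$ and $t\in\mathbb R$, and let $w_1$ be smooth and supported in $[1/2,2]$. With $\nu_c$ as in \eqref{eq:nu},
\[
\int w_1\Big(\frac yX\Big)y^{-1/2-it}\,d\nu_c(y)\ll\|w_1''\|_\infty\,c\log\big(c(2+|t|)\big).
\]
\end{lem}

\begin{proof}
Normalize $\|w_1''\|_\infty=1$. The powers of primes dividing $c$ contribute $O(c\log c)$, since $|S(m^2,n;c)|\le c$. For $(n,c)=1$ we have
\[
S(m^2,n;c)=\frac1{\varphi(c)}\sum_{\chi\bmod c}g_\chi(m^2)g_\chi(1)\chi(n),\qquad
g_\chi(a)=\sum_{x\bmod c}\overline\chi(x)e^{2\pi iax/c}.
\]
The principal character $\chi_0$ has coefficient $a_c$. Since $\sum_\chi|g_\chi(a)|^2=\varphi(c)^2$ for every $a$, the absolute values of the coefficients sum to at most $\varphi(c)$. It therefore suffices to show that
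\[
\sum_n\frac{\Lambda(n)\chi(n)}{n^{1/2+it}}\,w_1\Big(\frac nX\Big)=\delta(\chi,\chi_0)\int_0^\infty w_1\Big(\frac yX\Big)\frac{dy}{y^{1/2+it}}+O\big(\log(c(2+|t|))\big).
\]
Passing to the primitive character that induces $\chi$ changes the left side by $O(\log c)$. Apply Mellin inversion and move the contour to the left of the critical strip. The pole, if there is one, gives the main term. By GRH each non-trivial zero $\frac12+i\gamma$ contributes $O((1+|\gamma-t|)^{-2})$. The sum of these terms, the possible trivial zero at $s=0$ and the shifted integral are all $O(\log(c(2+|t|)))$.
\end{proof}

\end{document}
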